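\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\aug}{\operatorname{aug}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Self-linking numbers and $W$--equivalence of knots\\ in all compact oriented 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schneiderman's relative self-linking number classifies the knots in a homotopy class up to $W$--equivalence, provided that the class contains a spherical knot. He found such knots in a restricted family of 3--manifolds. Here $W$--equivalence is classified in every homotopy class of every compact oriented 3--manifold. The classes with no spherical knot are determined exactly. In these classes the complete invariant is an infinite sum, whose half-integer coefficients are linking numbers of lines in the universal cover. It follows that relative self-linking numbers always characterize $W$--equivalence. The least number of base knots required is one if the class contains a spherical knot, and three if it does not.
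\end{abstract}

\section{Introduction}

Building on the type 1 invariants of Kirk and Livingston \cite{KL1,KL2}, Schneiderman \cite{S1} attached a relative self-linking number $\mu_k(j)$ to any two homotopic knots $k$ and $j$ in an oriented 3--manifold $M$. It is an invariant of {\em $W$--equivalence}, the relation of cobounding an immersed annulus in $M\times[0,1]$ whose double points are paired by Whitney disks. His main results, Theorems 3 and 4 of \cite{S1}, say that $\mu_k$ is a complete invariant when the base knot $k$ is {\em spherical}, and that every homotopy class contains a spherical knot when $M$ lies in a certain family $\mathcal M$. The family omits every manifold that contains an orientable circle bundle over a non-orientable surface, or one of three flat manifolds.

Later work extended these invariants to the next order \cite{S2}, applied them to almost-concordance \cite{Y}, and lifted them to universal type 1 isotopy invariants \cite{Ko}. As far as we know, the classification outside $\mathcal M$ has remained open. This paper removes both the hypothesis on $M$ and the hypothesis on $k$.

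Several ingredients come from earlier work. The reduction of self-homotopies to Seifert fibered submanifolds follows \cite{Ka,KL2,S1}. Kirk and Livingston \cite{KL2} found the role of non-orientable bases and non-vertical tori, and gave necessary and sufficient conditions for their homological invariants to exist. Schneiderman announced in \cite{S1} that the indeterminacy due to tori can be computed from curves in the base surface. The formalism of Section~\ref{torsor} rearranges his, and a similar treatment of whiskers appears in Kosanovi\'c's work \cite{Ko}. Linking numbers in covering spaces are used to study concordance in \cite{FNOP}.

We now describe the results. Fix $\gamma\in\pi_1M$, put $C=\langle\gamma\rangle$, and let $\zeta$ be the centralizer of $\gamma$. Let $\mathcal K_\gamma(M)$ be the set of oriented knots freely homotopic to $\gamma$, and $\mathcal W_\gamma(M)$ its quotient by $W$--equivalence. Double points are labelled by the set $X$ of classes
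$$[g]=CgC\cup Cg^{-1}C,\qquad g\in\pi_1M\setminus C.$$
The group $\zeta$ acts on $X$ by $\phi[g]=[\phi g\phi^{-1}]$. The free abelian group $\Z[X]$ is called $\tilde\Lambda_\gamma$ in \cite{S1}. The intersection numbers of 2--spheres in $M$ with a knot in the class form a subgroup $R\le\Z[X]$, and we put $A=\Z[X]/R$.

\paragraph{Twisted classes}
A {\em Seifert piece} of $M$ is a compact aspherical Seifert fibered manifold $N$, not a solid torus, with a $\pi_1$--injective embedding in the interior of $M$ of $N$ minus finitely many open balls. A basing makes $\pi_1N$ a subgroup of $\pi_1M$. We call $N$ {\em flat} if it is a closed Euclidean manifold. Then $\pi_1N$ acts on $\E^3$ by translations and screw motions, where a screw motion always has non-trivial rotational part. If $N$ is not flat, we use the isometric action of $\pi_1N$ on the plane $P=\mathbb H^2$ or $\E^2$ that covers the interior of the base orbifold.

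Call $\gamma$ {\em twisted} if it lies in $\pi_1N$ for some based Seifert piece $N$, and some $g\in\pi_1N$ satisfies one of the following.
\begin{itemize}
\item[(T1)] $N$ is not flat, $\gamma$ acts on $P$ as a non-trivial orientation-preserving translation along a geodesic $\ell$, the element $g$ reverses the orientation of $P$, and $g\ell$ crosses $\ell$ transversely.
\item[(T2)] $N$ is flat, $\gamma$ is a non-trivial translation, and $g$ is a screw motion whose axis is neither parallel nor perpendicular to $\gamma$.
\end{itemize}
For twisted $\gamma$ we fix such an $N$ and let $Y\subset X$ consist of the classes of all such $g$. This set is $\zeta$--invariant. If $\gamma$ is not twisted, put $Y=\emptyset$.

\paragraph{The classification}
We regard formal sums of elements of $X$ as functions on $X$.

\begin{thm}\label{classification}
Let $M$ be any compact oriented 3--manifold and $\gamma\in\pi_1M$. There are a function $\theta\colon X\to\{0,\pm\frac12\}$ with support $Y$, and an invariant $\hat\mu(k)\in\theta+A$ of based knots, which induces a bijection
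$$\mathcal W_\gamma(M)\longrightarrow(\theta+A)/\zeta .$$
The difference $\hat\mu(j)-\hat\mu(k)$ is the self-intersection number of the trace of any based homotopy from $k$ to $j$. If $\gamma$ is not twisted, then $\theta=0$. If $\gamma$ is twisted, then $R=0$, the set $Y$ is infinite, and for $k\subset N$ the coefficient of $[g]\in Y$ in $\hat\mu(k)$ is the linking number of the lifts $\tilde k$ and $g\tilde k$.
\end{thm}

The function $\theta$ is explicit: each value is half the sign of a single crossing between two lines (Section~\ref{lines}). An example is worked out in Section~\ref{halfturn}.

\paragraph{Spherical knots}
The next result is the sharp form of Theorem 4 of \cite{S1}.

\begin{thm}\label{spherical}
The set $\mathcal K_\gamma(M)$ contains a spherical knot if and only if $\gamma$ is not twisted. Twisted classes exist in $M$ if and only if $M$ has a Seifert piece that is either flat and different from $T^3$, or fibered over a non-orientable orbifold other than the M\"obius band without cone points.
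\end{thm}

\paragraph{Relative self-linking numbers}
Call a set of base knots $k_1,\dots,k_n\in\mathcal K_\gamma(M)$ {\em complete} if two knots $j,j'\in\mathcal K_\gamma(M)$ are $W$--equivalent exactly when $\mu_{k_i}(j)=\mu_{k_i}(j')$ for all $i$. The ``if'' part of (i) below is Theorem 3 of \cite{S1}.

\begin{thm}\label{three}
Let $M$ be any compact oriented 3--manifold and $\gamma\in\pi_1M$.
\begin{enumerate}
\item A single base knot is complete if and only if it is spherical.
\item If $\gamma$ is twisted, then some set of three base knots is complete, and no set of two is complete.
\end{enumerate}
\end{thm}

\paragraph{The relations from spheres}
When $R\ne0$ the group $A$ is known through generators and relations, and we do not give a normal form for it. In Section~\ref{commutator} we prove a conjecture of \cite[\S8.3]{S1} about one such group.

\paragraph{Conventions}
Manifolds are smooth and connected, and $M$ is compact and oriented. It may be reducible and may have boundary. Links are not considered.

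\section{Preliminaries}

This section recalls what we need from \cite{S1} and from 3--manifold theory, and restates the problem in terms of an affine action of $Q=\zeta/C$.

\subsection{Self-intersection numbers}

A {\em based knot} is a knot $k$ with a whisker for which it represents $\gamma$. The whisker selects a lift $\tilde k$ to the universal cover with $\tilde k(s+1)=\gamma\tilde k(s)$. Prefixing the whisker by $\phi\in\zeta$ gives a based knot $\phi k$ with lift $\phi\tilde k$.

A singular concordance $H$ from $k$ to $j$ has a self-intersection number $\mu(H)\in\Z[X]$, the signed sum of its double point loops. It also has a {\em latitude} in $Q$, given by the loop that runs along the whisker of $k$, across $H$, and back along the whisker of $j$. If the latitude is $\phi$, then $H$ has trivial latitude as a singular concordance from $k$ to $\phi j$. We use these facts from \cite{S1}.
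\begin{itemize}
\item[(S1)] $\mu(H)=0$ if and only if the double points can be paired by Whitney disks after cusp homotopies (Proposition 4.1.2).
\item[(S2)] $\mu$ is additive under composition of singular concordances of trivial latitude, and changes sign under their reversal. Replacing $k$ by $\phi k$ replaces $\mu(H)$ by $\phi\mu(H)$ (\S4.5, \S4.6).
\item[(S3)] For any based knot, the values of $\mu$ on its singular self-concordances of trivial latitude are exactly the elements of $R$ (\S5.2). In particular $R$ is $\zeta$--invariant.
\item[(S4)] Every element of $\Z[X]$ is $\mu(H)$ for some $H$ starting at a given knot (\S4.9).
\item[(S5)] If $\gamma=1$ or $\zeta$ is cyclic, then $\mathcal K_\gamma(M)$ contains a spherical knot, for any $M$ (\S7.2).
\end{itemize}
Here $k$ is {\em spherical} if every element of $\zeta$ represents the latitude of a singular self-concordance $K$ of $k$ with $\mu(K)=0$.

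The group $\Z[X]\rtimes\zeta$ acts on $\Z[X]$ by $(z,\phi)y=z+\phi y$. Let $\Phi(k)$ be the subgroup generated by the pairs $(\mu(K),\phi)$, where $K$ is a singular self-concordance of $k$, taken with any whisker, and $\phi$ represents its latitude. Then $\mu_k(j)$ is the orbit of $\mu(H)$ under $\Phi(k)$ and $\zeta$ together, for any $H$ from $k$ to $j$.

\subsection{The affine action}\label{torsor}

For based knots $k$ and $j$ put $j-k=\mu(H)\in A$, where $H$ goes from $k$ to $j$ and has trivial latitude. This is well defined by (S2) and (S3). Let $V$ be the set of based knots modulo the relation $j-k=0$. By (S2) and (S4), $V$ is an $A$--torsor, that is, $A$ acts on it freely and transitively. Change of whisker gives an action of $Q$ on $V$ with $\phi j-\phi k=\phi(j-k)$. Write $Ik\le A$ for the subgroup generated by the differences $\phi k-\psi k$ with $\phi,\psi\in Q$.

\begin{lem}\label{dictionary}
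\begin{enumerate}
\item $\mathcal W_\gamma(M)=V/Q$.
\item A knot is spherical if and only if it gives a fixed point of $V$.
\item $\mu_k(j)=\mu_k(j')$ if and only if $j'-qj\in Ik$ for some $q\in Q$.
\end{enumerate}
\end{lem}

\begin{proof}
By (S2) and (S3), the values of $\mu$ on singular concordances from $k$ to $j$ of latitude $\phi$ are all the lifts to $\Z[X]$ of $\phi j-k$. Together with (S1), this gives (i) and (ii).

Since $(z,\phi)(0,\phi^{-1})=(z,1)$, the groups $\Phi(k)$ and $\zeta$ generate $T\rtimes\zeta$, where $T$ is generated by all the $\mu(K)$. By the first paragraph, $T$ is the preimage of $Ik$. So $\mu_k(j)=\mu_k(j')$ if and only if $j'-k\in q(j-k)+Ik$ for some $q$. As $qk-k\in Ik$, this is (iii).
\end{proof}

\begin{lem}\label{rounding}
Let a group act affinely on a torsor over $\Z[Z]$, with linear part given by permutations of the set $Z$. If there is a finite orbit, then there is a fixed point.
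\end{lem}

\begin{proof}
Extend scalars to $\mathbb Q$. The barycenter of the orbit is fixed. Write it as $w+a$, with $w$ in the original torsor and $a\in\mathbb Q[Z]$, and round every coefficient of $a$ down. The point $w+\lfloor a\rfloor$ does not depend on the choice of $w$, so it is fixed.
\end{proof}

\subsection{Centralizers and Seifert pieces}\label{pieces}

We use the following theorem. In a compact orientable irreducible 3--manifold with infinite fundamental group, a non-cyclic centralizer of a non-trivial element is conjugate into the group of a $\pi_1$--injective Seifert fibered submanifold. The submanifold may be the whole manifold or a collar of a torus. See \cite[Theorem VI.1.6]{JS} and \cite{J} for Haken manifolds, and \cite[Theorem 1.1]{F} for closed manifolds.

\begin{lem}\label{centralizer}
If $\gamma\ne1$ and $\zeta$ is not cyclic, then $R=0$, and either $\zeta$ is finite or $\zeta\le\pi_1N$ for a Seifert piece $N$. If $\gamma$ is twisted, then $\zeta$ is not cyclic and lies in the group of the piece used to define $Y$.
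\end{lem}

\begin{proof}
The prime decomposition writes $\pi_1M$ as a free product. An element that is not conjugate into a factor has cyclic centralizer, and the centralizer of a non-trivial element of a factor lies in that factor. So $\zeta$ is carried by an irreducible summand. The decomposing spheres and the boundary spheres generate $\pi_2M$ as a module, and a knot in that summand misses them. Hence $R=0$. The theorem just quoted completes the first assertion.

Let $\gamma$ be twisted. Then $\zeta$ contains $\Z^2$, because $\gamma$ commutes with the regular fiber in (T1) and with all translations in (T2). The lifts to $\tilde M$ of the boundary components of the punctured $N$ are the edges of a tree on which $\pi_1M$ acts. The group $\pi_1N$ is the stabilizer of a vertex, and the edges at this vertex have trivial or peripheral stabilizers. No translate of the axis of a peripheral element crosses that axis, so $\gamma$ is not peripheral. Thus $\gamma$ fixes only this vertex, and therefore $\zeta$ fixes it.
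\end{proof}

The following facts about Seifert pieces can be found in \cite{Sc} and \cite[\S3.5]{W}.

Suppose $N$ is not flat, and let $h$ be the class of a regular fiber. The geometry may be chosen so that $\Gamma=\pi_1N/\langle h\rangle$ is a discrete group of isometries of $P$ with no reflections and no parabolics. Write $\bar g$ for the image of $g$ in $\Gamma$, and $\varepsilon(g)=\pm1$ for its effect on the orientation of $P$. The interior of $\tilde N$ fibers over $P$, and there is a flow $f_t$ along the fibers with
$$f_1=h,\qquad gf_t=f_{\varepsilon(g)t}\,g .$$
If $P=\E^2$ and the base is non-orientable, then the base is the M\"obius band, the Klein bottle or $\mathbb{RP}^2(2,2)$.

Suppose $N$ is flat. Write $L$ for the lattice of translations and $g_*$ for the linear part of $g$. The linear parts form either a cyclic group of order $1,2,3,4$ or $6$, or the group generated by the half-turns about three perpendicular axes. In the non-trivial cyclic cases $N$ is the mapping torus of a torus automorphism of finite order, and $L$ is the direct sum of its sublattices parallel and perpendicular to the axis.

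\section{Self-homotopies in Seifert pieces}

This section shows that the obstruction to a fixed point in $V$ is supported on $Y$.

\subsection{Statement}

\begin{prop}\label{fixed}
If $\gamma\ne1$ and $\zeta$ is not cyclic, then $Q$ fixes a point of the $\Z[X\setminus Y]$--torsor $V/\Z[Y]$.
\end{prop}

\subsection{Proof of Proposition~\ref{fixed}}\label{fixedproof}

By Lemma~\ref{rounding} it suffices to find a finite orbit. So we may assume that $\zeta$ is infinite, and hence that $\zeta\le\pi_1N$ as in Lemma~\ref{centralizer}. Being torsion-free and not cyclic, $\zeta$ is not virtually cyclic.

Let $\tilde k_t$ be a $\gamma$--equivariant homotopy in $\tilde N$ from $\tilde k$ to $\tilde j$. By compactness, only finitely many classes $[g]$ have $\tilde k_t\cap g\tilde k_t\ne\emptyset$ for some $t$, and a small perturbation creates no new ones. Hence $j-k$ is a combination of these classes. A generic homotopy of knots misses any finite set of points, so the balls deleted from $N$ can be ignored.

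\paragraph{Flat pieces}
The centralizer of a screw motion preserves its axis and is cyclic. So $\gamma$ is the translation by some vector $v$. Let $u_1,u_2,u_3$ be a basis of $L$. The screw axes parallel to $v$ form a locally finite family. We can therefore choose a line $\tilde\ell$ parallel to $v$, and $\eta>0$, such that all the lines $\tilde\ell+tu_i$ with $0\le t\le1$ are at distance at least $\eta$ from these axes. Decrease $\eta$ so that every screw motion advances by at least $\eta$ along its axis. Choose a knot $k$ with $\tilde k$ within $\eta/3$ of $\tilde\ell$, and put $\tilde k_t=\tilde k+tu_i$.

A translation $g\notin C$ commutes with this homotopy, so $\tilde k_t$ never meets $g\tilde k_t$. Now let $g$ be a screw motion. If its axis is perpendicular to $v$, then the coordinate along that axis is constant on $\tilde\ell+tu_i$, and $g$ changes it by at least $\eta$. If its axis is parallel to $v$, then $g$ rotates through at least $\pi/3$, so it moves $\tilde\ell+tu_i$ to a parallel line at distance at least $\eta$. In both cases $\tilde k_t$ misses $g\tilde k_t$. Every other screw motion satisfies (T2). Thus $u_ik-k\in\Z[Y]$ for each $i$. Since $L$ has finite index in $\zeta$, the image of $k$ has a finite orbit.

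\paragraph{Powers of the fiber}
From now on $N$ is not flat. If $\bar\gamma=1$, then $\zeta=\ker\varepsilon$, and the construction of \cite[\S7.2]{S1} applies. Put $k$ in a fibered neighborhood of a regular fiber. Drag this solid torus around an orientation-preserving loop in the base that misses the cone points. It returns by a map isotopic to the identity, so we obtain a self-isotopy of $k$. These isotopies and the rotation of the fiber realize all latitudes. Hence $k$ is fixed.

\paragraph{The remaining classes}
Let $\bar\gamma\ne1$. If $\bar\gamma$ were a rotation, $\zeta$ would preserve one fiber of $\tilde N$. If it were a glide reflection, $\zeta$ would meet $\langle h\rangle$ trivially and preserve the glide axis. In either case $\zeta$ would be virtually cyclic. So $\bar\gamma$ is an orientation-preserving translation along a geodesic $\ell$. We claim that
\begin{equation}\label{index}
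\langle\gamma,h\rangle\text{ has finite index in }\zeta .
\end{equation}
For $P=\mathbb H^2$ this holds because $\zeta$ preserves $\ell$. For $P=\E^2$, if it failed, then $\zeta$ would contain a lift of a translation independent of $\bar\gamma$. This lift, $\gamma$ and $h$ would generate $\Z^3$, and $N$ would be flat.

Modulo $\langle\bar\gamma\rangle$, only finitely many translates of $\ell$ come within distance $1$ of $\ell$, and those disjoint from $\ell$ are at positive distance from it. Choose $\eta>0$ so that every translate within $2\eta$ of $\ell$ meets $\ell$. Choose a knot $k$ such that $\tilde k$ projects into the open strip of width $\eta$ on the left of $\ell$. Put $\tilde k_t=f_t\tilde k$. This is an equivariant homotopy from $\tilde k$ to $h\tilde k$.

Suppose $g\notin C$ and $\tilde k_t$ meets $g\tilde k_t$. Then $\varepsilon(g)=-1$, since otherwise $g$ commutes with the flow. The strip meets its image under $g$, so $g\ell$ meets $\ell$. If $g\ell=\ell$, then $\bar g$ is a glide reflection along $\ell$, which moves the strip to the right of $\ell$. This is impossible, so $g$ satisfies (T1). Thus $hk-k\in\Z[Y]$, and by \eqref{index} the image of $k$ has a finite orbit.\qed

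\section{Linking numbers of lines and the proofs of Theorems \ref{classification} and \ref{spherical}}

This section computes the action on the coordinates in $Y$.

\subsection{Linking numbers of lines}\label{lines}

Let $\gamma$ be twisted and let $g$ satisfy (T1) or (T2). In case (T1), project $\tilde N$ to $P$. In case (T2), let $v$ be the vector of $\gamma$. The vectors $v$ and $g_*v$ are independent, and we project orthogonally to the plane they span.

For a based knot $k\subset N$, the projections of $\tilde k$ and $g\tilde k$ stay at bounded distance from two transverse geodesics. In general position they therefore cross a finite, odd number of times. Define
$$\lk(\tilde k,g\tilde k)\in\Z+\tfrac12$$
as half the sum of the signs of these crossings. During an equivariant homotopy the crossings stay in a compact set. So, as for classical links, the number changes only when the two lines pass through each other. It then changes by the sign of the resulting double point; this fixes our sign convention.

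The number is symmetric in the two lines. It is invariant under deck transformations, because they preserve the orientation of $\tilde N$. It thus depends only on $k$ and $x=[g]$. We denote it by $\lk_x(k)$. We have
\begin{equation}\label{lk}
\lk_{\phi x}(\phi k)=\lk_x(k),\qquad \lk_x(j)-\lk_x(k)=(j-k)(x).
\end{equation}
The first identity is invariance under $\phi$. For the second, note that $C\cap gCg^{-1}=1$ and that $\pi_1N$ is torsion-free, so the unordered pair $\{C,gC\}$ has trivial stabilizer. Hence each double point of class $x$ in a homotopy lifts to exactly one meeting of $\tilde k_t$ with $g\tilde k_t$. We use the second identity to extend $\lk_x$ to all of $V$. Both identities then hold on $V$.

Choose a $\gamma$--invariant line $\tilde\ell\subset\tilde N$. In case (T1) it should project diffeomorphically to $\ell$, and in case (T2) it should be straight. For $[g]\in Y$, the projections of $\tilde\ell$ and $g\tilde\ell$ cross once. Define
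$$\theta([g])=\lk(\tilde\ell,g\tilde\ell)=\pm\tfrac12 ,$$
with the value $\frac12$ if the two lines meet. Put $\theta=0$ outside $Y$. An equivariant homotopy from $\tilde\ell$ to $\tilde k$ has meetings in only finitely many classes. So $\lk_x(k)=\theta(x)$ for all but finitely many $x\in Y$.

\begin{lem}\label{ends}
For each $x\in Y$ there is $u\in\zeta$ such that $\theta(u^nx)$ is constant for $n\gg0$ and takes the opposite value for $n\ll0$. In case (T1) one can take $u=h$. Consequently the classes $u^nx$ are distinct, and every function in $\theta+A$ has the same two eventual values on them.
\end{lem}

\begin{proof}
Let $x=[g]$. In case (T1), $h^ngh^{-n}\tilde\ell=f_{2n}g\tilde\ell$. In case (T2), for $u\in L$,
$$u^ngu^{-n}\tilde\ell=g\tilde\ell+n(u-g_*u).$$
The vectors $u-g_*u$ span the plane perpendicular to the axis of $g$, which does not contain $v$. So we can choose $u$ with $u-g_*u$ outside the span of $v$ and $g_*v$.

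In both cases the moving line passes over $\tilde\ell$ for large $|n|$ of one sign, and under it for large $|n|$ of the other sign. The direction of its projection does not change. So the sign of the crossing is reversed.
\end{proof}

\subsection{Proof of Theorem~\ref{classification}}

If $\gamma$ is not twisted, then $V$ has a fixed point $k_0$, by (S5) and Proposition~\ref{fixed}. Put $\hat\mu(k)=k-k_0$.

If $\gamma$ is twisted, then $R=0$ by Lemma~\ref{centralizer}, and $Y$ is infinite by Lemma~\ref{ends}. Choose $k_0\in V$ whose image in $V/\Z[Y]$ is fixed, and put
$$\hat\mu(k)=\sum_{x\in Y}\lk_x(k)\,x+\sum_{x\notin Y}(k-k_0)(x)\,x\ \in\ \theta+A .$$

In both cases $\hat\mu(j)-\hat\mu(k)=j-k$, so $\hat\mu\colon V\to\theta+A$ is a bijection. It is equivariant by \eqref{lk} and the choice of $k_0$. In particular $\theta+A$ is $\zeta$--invariant. Now apply Lemma~\ref{dictionary}(i).\qed

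\subsection{Proof of Theorem~\ref{spherical}}

We have just seen that $V$ has a fixed point if $\gamma$ is not twisted. If $\gamma$ is twisted, Lemma~\ref{ends} shows that no function in $\theta+A$ is invariant. Lemma~\ref{dictionary}(ii) gives the first assertion.

Condition (T2) requires a screw motion. Condition (T1) requires a non-orientable base, and it fails over the M\"obius band, where all axes are parallel. So the stated condition on $M$ is necessary.

Conversely, if $N\ne T^3$ is flat, take a lattice vector oblique to a screw axis. If $N$ is not flat and its base is the Klein bottle or $\mathbb{RP}^2(2,2)$, lift a translation oblique to a glide axis.

Finally let the base be hyperbolic and non-orientable. In the upper half plane, normalize a glide reflection $\bar g\in\Gamma$ to act on the boundary by $s\mapsto-cs$ with $c>1$. The limit set is infinite and $\bar g$--invariant, so it contains points $-a<0<b$ with $b>ca$. The endpoint pairs of axes of orientation-preserving elements are dense among pairs of limit points. So we may take $-a$ and $b$ to be the ends of such an axis $\ell$. The ends of $\bar g\ell$ are $ca\in(-a,b)$ and $-cb<-a$. Hence $\bar g\ell$ crosses $\ell$.\qed

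\section{Complete sets of base knots and the proof of Theorem~\ref{three}}

Identify $V$ with $\theta+A$. For twisted $\gamma$, this set lies in the $\Z[Q]$--module of functions $\hat A=\Z\theta+A$, and $Ik$ is the set of multiples of $k$ by the augmentation ideal $I\subset\Z[Q]$. Every point of $V$ is represented by a knot. By Lemma~\ref{dictionary}, a set of points $k_i\in V$ is complete if and only if the equations
\begin{equation}\label{system}
j'-q_ij=\lambda_ik_i\qquad(j,j'\in V,\quad q_i\in Q,\quad\lambda_i\in I),
\end{equation}
holding for all $i$, imply $j'\in Qj$.

\subsection{One and two base knots}

Let $\gamma$ be twisted, and let $k_1,k_2\in V$, possibly equal. For $a\in A$ and $j\in V$ put
$$\|a\|=\sum_{x\in Y}|a(x)|,\qquad E(j)=\sum_{x\in Y}\bigl(|j(x)|-\tfrac12\bigr).$$
Both sums are finite, and $E$ is $Q$--invariant. For $u$ as in Lemma~\ref{ends}, $\|u^nk_1-k_2\|\to\infty$. So there is $q\in Q$ with $\|qk_1-k_2\|>\|k_1-k_2\|$. For $n>0$ put
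$$j=k_2+n(k_1-k_2),\qquad j'=k_2+n(qk_1-k_2).$$
Then $j'-j=n(qk_1-k_1)\in Ik_1$ and $j'-qj=(n-1)(qk_2-k_2)\in Ik_2$. But $E(k_2+na)=n\|a\|+O(1)$, so $E(j')>E(j)$ for large $n$. Hence $\{k_1,k_2\}$ is not complete. This proves the second half of (ii). With Theorem~\ref{spherical}, it also proves (i) for twisted $\gamma$.

Now let $\gamma$ be untwisted, and let $k_0$ be a fixed point. If $k$ is spherical, then $Ik=0$ and $k$ is complete. Otherwise choose $0\ne a\in Ik$. The points $k_0$ and $k_0+a$ have the same value of $\mu_k$ but lie in different orbits. This proves (i).

It remains to find a complete triple when $\gamma$ is twisted.

\subsection{Three base knots over a hyperbolic base}

Suppose (T1) holds with $P=\mathbb H^2$. By \eqref{index}, the infinite cyclic group $\langle h\rangle$ has finite index in $Q$. So $Q$ has a finite normal subgroup $F$ with quotient infinite cyclic or infinite dihedral. Every finite subgroup of $Q$ is cyclic, because its preimage in $\zeta$ is torsion-free and virtually cyclic.

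\paragraph{Free orbits}
The elements of $\Gamma$ that preserve $\ell$ and its direction form an infinite cyclic group $\langle\rho\rangle$, which contains the image of $\zeta$. Let $b\in\Gamma$ be a high odd power of a glide reflection whose axis is not $\ell$. By the ping-pong lemma, $\rho$ and $b$ freely generate a free group. For odd $n>0$, let $g_n\in\pi_1N$ be a lift of $b^n$. Suppose that
$$qg_nq^{-1}=\gamma^{a}g_m^{\pm1}\gamma^{a'},\qquad q\in\zeta .$$
Projecting to the free group shows that $m=n$, the sign is $+$, $a'=-a$, and $q=\gamma^ah^r$ for some $r$. The equation now reads $h^{2r}g_n=g_n$, so $q\in C$. Thus the classes $[g_n]$ lie in distinct free $Q$--orbits. Only finitely many of them lie in $Y$, since modulo $\langle\rho\rangle$ only finitely many translates of $\ell$ cross $\ell$.

\paragraph{The triple}
Choose $x_1,x_2,x_3\in X\setminus Y$ in distinct free orbits, and put $k_i=\theta+x_i$. Each $j\in\hat A$ has a unique expression
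$$j=j_0+j_1k_1+j_2k_2+j_3k_3,$$
where $j_1,j_2,j_3\in\Z[Q]$ and $j_0\in\hat A$ vanishes on the three orbits. Equations \eqref{system} give
\begin{equation}\label{components}
j'_l=q_ij_l\qquad\text{for all }l\in\{0,1,2,3\}\text{ and }i\ne l .
\end{equation}
Replacing $j$ by $q_1j$, we may assume $q_1=1$. Then $G=\langle q_2,q_3\rangle$ fixes $j_0=j_0'$.

Suppose $G$ is finite, hence cyclic. By \eqref{components}, the three cosets $\{q\in G: qj_l=j'_l\}$, $l=1,2,3$, meet pairwise. By the Chinese remainder theorem they have a common element $q$. Then $j'=qj$.

Suppose $G$ is infinite. It contains a non-zero power of $h$, so Lemma~\ref{ends} shows that the coefficient of $\theta$ in $j_0$ is zero. Comparing coefficients of $\theta$ in $j$ gives
$$\aug(j_1)+\aug(j_2)+\aug(j_3)=1,$$
where $\aug$ is the augmentation. Put $r_1=q_2^{-1}q_3$, $r_2=q_3$ and $r_3=q_2$. Any two of these generate $G$, and $r_lj_l=j_l$. So if $j_l\ne0$, then $r_l$ has finite order dividing $\aug(j_l)$.

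Assume that at least two of $j_1,j_2,j_3$ are non-zero. The corresponding elements $r_l$ have finite order, and any two of them generate an infinite group. So none of them lies in $F$, and each has even order. Then every $\aug(j_l)$ is even, a contradiction. Hence only one $j_l$ with $l\ge1$ is non-zero, and \eqref{components} gives $j'=q_ij$ for any $i\ne l$. The triple is complete.

\subsection{A lemma on Laurent polynomials}

For the other twisted classes the action may have as few as two infinite orbits, and we use an arithmetic argument. Let $S=\Z[t^{\pm1}]$, a unique factorization domain. Put
$$\beta_1=0,\qquad\beta_2=2,\qquad\beta_3=3t+1 .$$

\begin{lem}\label{laurent}
Let $m\ge1$ and $f,f'\in S$, where $f$ vanishes at no root of unity. Put $\kappa_i=(f,\ f'+m(t-1)\beta_i)\in S^2$ and $e=(f(1),f'(1))$. Suppose that $J,J'\in S^2$, that $J(1)=e$, and that
$$J'-t^{n_i}J=\lambda_i\kappa_i\qquad(i=1,2,3)$$
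with $\lambda_i\in S$. Then two of the $n_i$ are equal. Moreover, if $n_i=n_l$ with $i\ne l$, then $\lambda_i=\lambda_l=0$.
\end{lem}

\begin{proof}
The last statement holds because any two of the $\kappa_i$ are independent. Assume that the $n_i$ are distinct. Up to a factor, the only linear relation among the $\kappa_i$ has coefficients
$$(\alpha_1,\alpha_2,\alpha_3)=(1-3t,\ 3t+1,\ -2).$$
These are pairwise coprime, and coprime to $t^n-1$ for all $n\ne0$. Eliminating $J$ and $J'$ gives
$$(t^{n_2}-t^{n_3})\lambda_1\kappa_1+(t^{n_3}-t^{n_1})\lambda_2\kappa_2+(t^{n_1}-t^{n_2})\lambda_3\kappa_3=0 .$$
It follows that $\alpha_i$ divides $\lambda_i$.

Put $d=t^{n_2}-t^{n_1}$, so that $dJ=\lambda_1\kappa_1-\lambda_2\kappa_2$. Taking determinants with $\kappa_2$ gives
$$d\det(J,\kappa_2)=2m(t-1)f\lambda_1 .$$
Since $J(1)=\kappa_2(1)$, the determinant is divisible by $t-1$. Since $d$ is coprime to $2mf$, it divides $\lambda_1$. In the same way $d$ divides $\lambda_2$. Therefore $J\in S\alpha_1\kappa_1+S\alpha_2\kappa_2$. As $\alpha_1(1)=-2$ and $\alpha_2(1)=4$, setting $t=1$ makes $e$ an even multiple of itself. This contradicts $e\ne0$.
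\end{proof}

\subsection{Three base knots in the remaining pieces}

\begin{lem}\label{blocks}
Suppose (T2) holds, or (T1) holds with $P=\E^2$. Then $Q$ is abelian. The set $Y$ is a disjoint union of invariant sets $Y_1,\dots,Y_r$ with $r\le3$, and there are surjections $\nu_a\colon Q\to\Z$, such that:
\begin{enumerate}
\item $\ker\nu_a$ acts on $Y_a$ through a finite group;
\item $Y_a$ contains at least two $Q$--orbits;
\item if $r=3$, each $\nu_a$ is a rational linear combination of the other two.
\end{enumerate}
\end{lem}

\begin{proof}
{\em Case (T1).} The base is the Klein bottle or $\mathbb{RP}^2(2,2)$. So every glide axis has one of two perpendicular directions, and by (T1) $\ell$ has neither. Hence only translations commute with $\bar\gamma$. By \eqref{index}, the image of $\zeta$ is a cyclic group of translations along $\ell$. Thus $\zeta\cong\Z^2$ and $Q$ has rank one. Take $r=1$ and any surjection $\nu_1$.

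For $g$ as in (T1), we claim that $[g]$ and $[hg]$ lie in different orbits. Suppose $qgq^{-1}=\gamma^a(hg)^{\pm1}\gamma^{a'}$ with $q\in\zeta$. If the sign is $-$, then $\bar g^{-1}=z\bar gz'$ for translations $z,z'$ along $\ell$. So the glide reflection $\bar gz$ has square $z'^{-1}z$, and its axis is parallel to $\ell$. This is impossible. If the sign is $+$, then the translation
$$\bar\gamma^{-a}\bar q=\bar g(\bar\gamma^{a'}\bar q)\bar g^{-1}$$
is parallel to both $\ell$ and $g\ell$, and hence trivial. So $a'=-a$ and $q=\gamma^ah^n$ for some $n$. The equation becomes $h^{2n}g=hg$, which is also impossible.

{\em Case (T2).} The vector $v$ is parallel to no screw axis, since otherwise it would be parallel or perpendicular to all of them. So $\zeta=L$. Let $e_1,\dots,e_r\in L$ give the axis directions oblique to $v$. Let $Y_a$ consist of the classes of screw motions with axis parallel to $e_a$, and let $\nu_a$ be proportional to $u\mapsto\det(e_a,v,u)$. The translation $e_a$ acts trivially on $Y_a$ and generates a subgroup of finite index in $\ker\nu_a$. This gives (i). If $r=3$, then $v=\sum c_ae_a$ with all $c_a\ne0$, and $\sum c_a\det(e_a,v,u)=0$. This gives (iii).

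For (ii), choose $[g]\in Y_a$ with $g_*$ of order $2$, $3$ or $4$, squaring $g$ if necessary. Modulo multiplication by $C$ on both sides and conjugation by $L$, the coset $Lg$ is in bijection with
$$D=L/(\Z v+(1-g_*)L).$$
Let $L_0$ be the sublattice perpendicular to $e_a$. The splitting in Section~\ref{pieces}, applied to the group $\langle L,g\rangle$, gives $(1-g_*)L=(1-g_*)L_0$. As $v$ is not perpendicular to $e_a$, the group $L_0/(1-g_*)L_0$ embeds in $D$. Its order is $4$, $3$ or $2$ respectively. Inversion preserves $Lg$ only in the first case, and then it at most halves the number of classes. So at least two orbits remain.
\end{proof}

\paragraph{The triple}
Fix $a$. Choose $x_1,x_2\in Y_a$ in different orbits $O_1,O_2$. These orbits are infinite by Lemma~\ref{ends}. So by (i) the stabilizers of $x_1$ and $x_2$ lie in $\ker\nu_a$. Let $\phi\in Q$ act on $S$ as $t^{\nu_a(\phi)}$. There is then a $\Z[Q]$--linear map $\sigma\colon A\to S^2$ that takes $x_1,x_2$ to the standard basis and kills all other orbits. Choose $q\in Q$ with $\nu_a(q)=1$, and define a $\Z[Q]$--linear map
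$$p\colon\hat A\to S^2,\qquad p(w)=\sigma(qw-w).$$
On $A$ we have $p=(t-1)\sigma$. So for $w\in V$ the value $e\in\Z^2$ of $p(w)$ at $t=1$ does not depend on $w$.

The first coordinate of $e$ is non-zero. To see this, take $u$ from Lemma~\ref{ends} for $x_1$. The identity $(t-1)\sigma(u\theta-\theta)=(t^{\nu_a(u)}-1)p(\theta)$ shows that the sum of $u\theta-\theta$ over $O_1$ is $\nu_a(u)$ times that coordinate. The sum over each $\langle u\rangle$--orbit in $O_1$ telescopes to $\pm1$. The signs agree, because $Q$ is abelian and each of its elements changes $\theta$ in only finitely many places. So the total is non-zero.

By (i) and Lemma~\ref{rounding}, some function $w\in\theta|_{Y_a}+\Z[Y_a]$ is invariant under $\ker\nu_a$. The map $p$ depends only on values on $Y_a$, so $p(w)$ is defined. Let $m$ be the order of the finite group in (i). By adding $\ker\nu_a$--invariant elements of $\Z[O_1\cup O_2]$ to $w$, we can change $p(w)$ by any element of $m(t-1)S^2$.

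Write $p(w)=(f_0,f')$, and put $f=f_0+nm(t-1)$, where the integer $n$ exceeds the maximum of $|f_0|$ on the unit circle. Then $f(1)\ne0$. Every other root of unity has a Galois conjugate $\xi$ with $|\xi-1|\ge1$, so $f$ vanishes at no root of unity.

Define $k_1,k_2,k_3$ on $Y_a$ to be $\ker\nu_a$--invariant functions in $\theta|_{Y_a}+\Z[Y_a]$ with $p(k_i)=\kappa_i$, as in Lemma~\ref{laurent}. Do this for each $a$, and put $k_i=0$ outside $Y$.

\paragraph{Completeness}
Assume \eqref{system}. Let $\lambda_{i,a}\in S$ be the image of $\lambda_i$ under $\phi\mapsto t^{\nu_a(\phi)}$. Applying $p$ and Lemma~\ref{laurent} shows that, for each $a$, at least two of the three $\lambda_{i,a}$ vanish. If $\lambda_{i,a}=0$, then $\lambda_ik_i$ vanishes on $Y_a$, because $k_i$ is $\ker\nu_a$--invariant there. So it suffices to find one $i$ with $\lambda_{i,a}=0$ for all $a$, since then $j'=q_ij$.

Suppose there is no such $i$. Then $r=3$, and after renumbering the sets $Y_a$ we have $\lambda_{i,a}=0$ exactly when $i\ne a$. Write $\lambda_1=\sum c_\phi\phi$. The derivative of $\lambda_{1,a}$ at $t=1$ is $\sum c_\phi\nu_a(\phi)$. It vanishes for $a=2,3$, and so by (iii) it vanishes for $a=1$. As $\lambda_1\in I$, it follows that $(t-1)^2$ divides $\lambda_{1,1}$.

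Now use the map $p$ for $a=1$, and put $n_i=\nu_1(q_i)$. Since $\lambda_{2,1}=0$,
$$(t^{n_2}-t^{n_1})\,p(j)=\lambda_{1,1}\kappa_1 .$$
Differentiating at $t=1$ gives $(n_2-n_1)e=0$. So $n_1=n_2$, and Lemma~\ref{laurent} gives $\lambda_{1,1}=0$. This contradiction completes the proof of Theorem~\ref{three}.\qed

\section{Examples}

\subsection{A twisted class in a flat manifold}\label{halfturn}

Let $M$ be the quotient of $\E^3$ by the group generated by $L=\Z^3$ and $(x,y,z)\mapsto(-x,-y,z+\frac12)$. Let $\gamma$ be the translation by $(1,0,1)$. It is twisted, and $\zeta=L$. The screw motions are the maps
$$(x,y,z)\mapsto(a-x,\ b-y,\ z+c+\tfrac12),\qquad a,b,c\in\Z .$$
Their double cosets are determined by $b$ and the parity of $a+c$, and inversion changes this parity. So $Y=\{y_b:b\in\Z\}$, and $\zeta$ acts by even shifts of $b$. The remaining classes come from translations. They form a copy of $(\Z^2\setminus0)/\pm$, fixed by $\zeta$.

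Take $\tilde\ell$ in the plane $y=\frac14$. Its image under the map above lies in the plane $y=b-\frac14$. So, for one orientation of $M$, $\theta(y_b)$ is $\frac12$ for $b\ge1$ and $-\frac12$ for $b\le0$. Theorem~\ref{classification} gives
$$\mathcal W_\gamma(M)\cong\Z[(\Z^2\setminus0)/\pm]\times(\Sigma/2\Z).$$
Here $\Sigma$ is the set of two-sided sequences in $\Z+\frac12$ that equal $-\frac12$ far to the left and $\frac12$ far to the right, and $2\Z$ acts by shifts.

If $\hat\mu(k)=\theta$, then $y_1+y_2\in Ik$. So $\mu_k$ vanishes on all knots with $\hat\mu=\theta+n(y_1+y_2)$. For $n\ge0$ these are pairwise not $W$--equivalent.

\subsection{Untwisted manifolds outside $\mathcal M$}

The orientable circle bundle over the M\"obius band is not in $\mathcal M$. Nor is any spherical space form that contains a Klein bottle. By Theorem~\ref{spherical}, every homotopy class in these manifolds contains a spherical knot. So the remark after Definition 7.1.1 of \cite{S1}, that every excluded manifold has an obstructed class, is too strong.

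\subsection{The commutator class}\label{commutator}

Let $M$ be the exterior of the 2--component unlink, so that $\pi_1M=\langle x,y\rangle$ is free, and let $\gamma=xyx^{-1}y^{-1}$. By \cite[\S8.3]{S1}, $R$ is generated by the elements
$$[g]-[gx^{-1}]+[gx^{-1}y^{-1}]-[gy^{-1}],\qquad g\in\pi_1M,$$
where $[g]=0$ for $g\in C$. It is conjectured there that $[x^{-1}y]\ne[x]\pm[y]$ in $A$, and that generators involving both letters cannot all be eliminated.

\begin{prop}
The element $[x^{-1}y]\in A$ does not lie in the subgroup generated by all the $[x^n]$ and $[y^n]$.
\end{prop}

\begin{proof}
Realize $\langle x,y\rangle$ as the group of a hyperbolic punctured torus with cusp group $C$. The plane is tiled by the translates of an ideal quadrilateral $\Delta$ with consecutive vertices $C$, $x^{-1}C$, $x^{-1}y^{-1}C$, $y^{-1}C$. Call the translates of the edge from $C$ to $x^{-1}C$ {\em $x$--edges}, and define {\em $y$--edges} similarly. Joining opposite sides of each tile equivariantly gives two families of properly embedded lines. The {\em $x$--walls} cross only $x$--edges, and the {\em $y$--walls} cross only $y$--edges. Each edge meets exactly one wall.

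For vertices $u$ and $w$, let $\omega(u,w)$ count the pairs consisting of an $x$--wall and a $y$--wall that are disjoint and both separate $u$ from $w$. This number is finite, symmetric and invariant under $\pi_1M$, and $\omega(u,u)=0$. So $[g]\mapsto\omega(C,gC)$ defines a homomorphism $\Z[X]\to\Z$.

For two disjoint walls, the half planes on the sides away from $C$ are disjoint or nested. So the set of vertices $w$ for which this pair is counted in $\omega(C,w)$ is either empty or one side of a wall. One side of a wall contains no vertex of a given tile, all four, or two adjacent ones. Hence the homomorphism vanishes on $R$.

It vanishes on $[x^n]$, because a path of $x$--edges joins $C$ to $x^nC$. Likewise it vanishes on $[y^n]$. Its value on $[x^{-1}y]$ is $\omega(xC,yC)$. Exactly two walls separate these vertices, namely those crossing the edges from $C$ to $xC$ and to $yC$. Four consecutive edges at $C$ end at $yC$, $x^{-1}C$, $y^{-1}C$, $xC$. So the first wall lies beyond the side of $\Delta$ from $C$ to $y^{-1}C$, and the second lies beyond the side from $C$ to $x^{-1}C$. The two walls are disjoint, and the value is $1$.
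\end{proof}

\end{document}
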